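\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\ob}{\overline{\beta}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Positivity in Torus Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected solvable group $\Gamma$ act on a variety $Z$, and let $X$ be a projective quotient of $Z$ by a subtorus of $\Gamma$. The group $\Gamma$ need not act on $X$, but each of its roots defines a line bundle there. If these line bundles are semiample, we prove that every effective cycle on $X$ is rationally equivalent to a nonnegative combination of images of $\Gamma$-stable subvarieties. Equivariantly, the coefficients are nonnegative polynomials in weighted roots. For pseudoeffective cones, we show that nefness of the roots is sufficient and, in a precise sense, necessary. As applications, we determine the cones of cycles of weighted spherical varieties, and extend the positivity theorem of Graham and Larson to weighted flag varieties of arbitrary rank.
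\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weighted flag varieties, due to Grojnowski, Corti and Reid \cite{CR}, are quotients of cones over flag varieties by a one-parameter subgroup. Abe and Matsumura \cite{AM} found that the equivariant Schubert calculus of weighted Grassmannians is positive, and Graham and Larson \cite{GL} proved this in every Lie type. Positivity of this kind usually comes from a group action. On a projective variety with an action of a connected solvable group, an effective cycle can be moved to an invariant one (Hirschowitz \cite{Hi}; see also \cite{FMSS}), and Graham \cite{Gr} proved an equivariant refinement. However, the Borel subgroup does not act on a weighted flag variety. The proof in \cite{GL} instead transfers positivity from the ordinary flag variety by means of the Chevalley formula.

The purpose of this paper is to identify the geometric condition behind this transfer. We show that the theorems of Hirschowitz and Graham descend to any projective torus quotient on which the roots define semiample line bundles. The variety may be singular, it may have infinitely many orbits, and the torus may have any rank.

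We work over $\C$, and Chow groups have rational coefficients. Let $\Gamma=H\ltimes U$ be a connected solvable linear algebraic group, with maximal torus $H$ and unipotent radical $U$. Let $\Psi$ be the list of weights of $H$ on the Lie algebra of $U$; we call them the \emph{roots} of $\Gamma$. Let $Z$ be an irreducible $\Gamma$-variety, and let $S\subset H$ be a subtorus. Throughout, we assume that \emph{$S$ acts properly on $Z$, with a projective geometric quotient} $\pi\colon Z\to X=S\backslash Z$. The torus $T=H/S$ acts on $X$. We write $\T^*$ for the space of rational characters of $H$ that vanish on $S$. For an $H$-stable subvariety $F\subset Z$, put $X_F=S\backslash F$.

A character $\beta$ of $H$ defines a $\Q$-line bundle $L_\beta$ on $X$, whose sections are the functions on $Z$ of $S$-weight $\beta$. We call $\beta$ nef, semiample or ample if $L_\beta$ is. If $p=\pi(z)$ is fixed by $T$, there is a unique $\ob(p)\in\T^*$ that agrees with $\beta$ on the identity component of the stabilizer $H_z$. For $\beta\in\Psi$, we call $\ob(p)$ a \emph{weighted root} at $p$. On a weighted flag variety these are the weighted roots of \cite{GL}, up to positive scalars.

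\begin{theorem}\label{t:main}
Suppose that every root of $\Gamma$ is semiample. If $V\subset X$ is a $T$-stable subvariety, then
\[
[V]=\sum_F c_F\,[X_F]\quad\text{in }A^T_*(X),
\]
where $F$ runs over finitely many $\Gamma$-stable subvarieties of $Z$, and each $c_F$ is a polynomial with nonnegative rational coefficients in the weighted roots $\ob(p)$, $\beta\in\Psi$, $p\in X^T$. Moreover, every effective cycle on $X$ is rationally equivalent to a nonnegative rational combination of such $X_F$.
\end{theorem}

For $S=1$ the hypothesis is automatic and $\ob(p)=\beta$, so we recover the results of Graham and Hirschowitz. Theorem \ref{t:git} is a variant for geometric invariant theory quotients whose stable locus is not preserved by $\Gamma$.

The numerical form of the theorem has a converse. Let $\overline{\mathrm{Eff}}_d(X)\subset H_{2d}(X,\R)$ be the closed cone generated by all subvarieties of dimension $d$. Say that $Z$ has \emph{enough stable subvarieties} if, for every $d$, this closed cone is already generated by the $X_F$ with $F$ stable under $\Gamma$. By a projective $\Gamma$-variety we mean one with a $\Gamma$-linearized ample line bundle.

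\begin{theorem}\label{t:nef}
The following are equivalent.
\begin{enumerate}
\item Every root of $\Gamma$ is nef on $X$.
\item For every projective $\Gamma$-variety $Y$, the $\Gamma$-variety $Z\times Y$ has enough stable subvarieties.
\end{enumerate}
\end{theorem}

A class in $H^{2d}(X,\R)$ is \emph{nef} if it is nonnegative on $\overline{\mathrm{Eff}}_d(X)$. The next result is a numerical substitute for Kleiman transversality. For non-weighted spherical varieties it is known; see \cite{FMSS,Li,FL}.

\begin{corollary}\label{c:orbits}
Suppose that every root is nef and that $\Gamma$ has finitely many orbits on $Z$. Then each $\overline{\mathrm{Eff}}_d(X)$ is polyhedral, and is generated by images of orbit closures. If $a$ is a nef class and $f\colon V\to X$ is a morphism from a projective variety, then $f^*a\cap[V]$ is pseudoeffective. In particular, products of nef classes are nef.
\end{corollary}

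Now let $G$ be a connected reductive group, with maximal torus $H$, Borel subgroup $B\supset H$ and parabolic subgroup $P\supset B$. Let $Z=G/Q$, where $Q$ is a closed subgroup with $[P,P]\subset Q\subset P$. We call $X=S\backslash Z$ a \emph{weighted flag variety of rank} $\dim S$. The varieties of \cite{GL} have rank one. Related quotients of rank two, for $SL_3$, are studied in \cite{HIK}. As in \cite{GL}, let $W^P$ be the set of maximal coset representatives in the Weyl group, with longest element $w_0$. Let $Z_w$ and $Z^w$ be the closures of $BwP/Q$ and $B^-wP/Q$, with images $X_w$ and $X^w$ in $X$. The classes $\delta_w$ of the $Z_w$ form a basis of $H_H^*(Z)=H_T^*(X)$ over $H_T^*$. Write $\ob(w)$ for the weighted root at the fixed point indexed by $w$, and
\[
\delta_u\delta_v=\sum_{w\in W^P}c_{uv}^w\,\delta_w,\qquad c_{uv}^w\in H_T^*.
\]

\begin{theorem}\label{t:flag}
Let $X$ be a weighted flag variety of any rank on which the negative simple roots are nef.
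\begin{enumerate}
\item In every degree, the $X^w$ generate the pseudoeffective cone and the $\delta_w$ generate the nef cone.
\item Each $c_{uv}^w$ is a nonnegative combination of products $\ob_1(x_1)\cdots\ob_k(x_k)$, where the $\beta_i$ are distinct negative roots, $w\le x_i\le u$ and $x_i\le v$. It is also a nonnegative polynomial in the weighted negative simple roots at $w_0$.
\item Suppose that the negative simple roots are ample and that $\deg\delta_w=\deg\delta_u+\deg\delta_v$. Then $c_{uv}^w>0$ if and only if $w\le u$ and $w\le v$.
\end{enumerate}
\end{theorem}

In rank one, the nefness hypothesis follows from the dominance and antidominance assumptions of \cite{GL}, and part (2) is their main theorem. Our proof of (2) uses their recursion.

The proofs of Theorems \ref{t:main} and \ref{t:nef} start with Graham's degeneration, which writes a cycle in terms of stable subvarieties multiplied by roots. One must then represent a root, on an arbitrary stable subvariety, by an effective \emph{stable} divisor. This is Proposition \ref{p:chevalley}, which replaces the Chevalley formula. Degenerating a divisor of class $\beta$ produces a stable divisor together with a new multiple of $\beta$, so the argument appears circular. The key point, Lemma \ref{l:degree}, is that properness forces this multiple to be strictly less than one.

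These results concern fundamental classes only. We have not been able to settle Kumar's positivity conjecture \cite{Ku} for Chern--Schwartz--MacPherson classes of Richardson cells, and we make no claim about it. The most direct $K$-theoretic analogue of Theorem \ref{t:flag} is false (Example \ref{e:K}).

\section{Chow groups of torus quotients}

This section records standard facts about the quotient $\pi$, and recalls Graham's degeneration.

\subsection{Local structure}\label{ss:local}
A function $f$ has \emph{weight} $\mu$ if $f(hz)=\mu(h)f(z)$. A section of a linearized line bundle has weight $\mu$ if $f(hz)=\mu(h)\,h\cdot f(z)$. We use these terms for both $H$ and $S$. The pairing of characters with cocharacters is denoted by a dot.

Since $S$ acts properly, its orbits are closed, its stabilizers are finite, and $\pi$ is affine \cite[Ch.~0]{MFK}. Let $z$ have stabilizer $K\subset S$. A basis of the characters of $S/K$ gives functions on $Sz$, which extend to weight vectors on an invariant affine neighborhood. Where these extensions are invertible, they define an equivariant map to $S/K$. Hence, locally on $X$,
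\[
Z\cong S\times^KZ',\qquad X\cong K\backslash Z'.
\]
We will use three consequences.

\begin{itemize}
\item[(a)] If $\mu$ is trivial on all stabilizers in $S$, the functions of $S$-weight $\mu$ form a line bundle $L_\mu$ on $X$. This construction is additive in $\mu$, so it extends to rational characters.
\item[(b)] The standing assumption on $Z$ passes to stable subvarieties and their normalizations. It also passes to $Z\times Y$ for a projective $\Gamma$-variety $Y$. Indeed, that quotient is locally $K\backslash(Z'\times Y)$, and a power of the ample bundle on $Y$ descends to a bundle that is ample relative to $X$.
\item[(c)] For any morphism $g\colon\bA^1\to Z$, there are an integer $m\ge1$ and a cocharacter $\xi$ of $S$ such that $\xi(y)g(y^m)$ has a limit in $Z$ as $y\to\infty$.
\end{itemize}
To prove (c), note that $\pi g$ extends over $\infty$. After a ramified base change, the formal arc at $\infty$ lifts to $Z'$. After a further base change, this lift differs from $g(y^m)$ by a point of $S(\C((y^{-1})))$. Such a point is the product of some $\xi(y)$ and a point of $S(\C[[y^{-1}]])$.

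\subsection{Equivariant Chow groups}\label{ss:chow}
By \cite[Prop.~2.13]{GL}, which extends \cite[Theorem 3]{EG}, there is an isomorphism $A_*^T(X)\cong A_*^H(Z)$, linear over $\operatorname{Sym}(\T^*)$, that takes $[X_F]$ to a positive multiple of $[F]$. If $f$ is a nonzero rational function on $F$ of $H$-weight $\mu$, then
\begin{equation}\label{e:div}
\mu\,[F]=[\operatorname{div}f]\quad\text{in }A_*^H(Z).
\end{equation}
After forgetting the $T$-action, multiplication by $\mu$ becomes the cap product with $c_1(L_\mu)$, and $\T^*$ acts by zero.

\subsection{Graham's degeneration}
Choose subgroups $1=U_0\subset U_1\subset\dots\subset U_N=U$, normal in $\Gamma$, such that $U_k/U_{k-1}$ is one-dimensional of weight $\psi_k$. Then $\Psi=(\psi_1,\dots,\psi_N)$. Exponentiating a weight vector gives a homomorphism $u_k\colon\C\to U_k$ with
\[
U_k=U_{k-1}\,u_k(\C),\qquad hu_k(x)h^{-1}=u_k(\psi_k(h)x).
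\]
Put $\Gamma_k=HU_k$. The following lemma is due to Graham \cite{Gr}, whose argument builds on Kumar and Nori \cite{KN}; see also \cite[Ch.~19]{AF}. We include the proof because $Z$ is not assumed complete.

\begin{lemma}\label{l:graham}
Let $M\subset Z$ be an $H$-stable subvariety. In $A_*^H(Z)$, the class $[M]$ is a nonnegative integer combination of classes $\psi_{k_1}\cdots\psi_{k_j}[F]$, where $k_1<\dots<k_j$ and $F$ is $\Gamma$-stable.
\end{lemma}

\begin{proof}
Suppose that $M$ is stable under $\Gamma_{k-1}$. The action of $\Gamma_k$ on $\Gamma_k/\Gamma_{k-1}=\bA^1$ extends to $\bP^1$ and fixes $\infty$. Let $\mathcal M$ be the closure of $\{(u_k(x)z,x):z\in M,\ x\in\C\}$ in $Z\times\bP^1$. It is $\Gamma_k$-stable. The function $x$ on $\mathcal M$ has weight $\psi_k$, its divisor of zeros is $M\times\{0\}$, and its divisor of poles is $\Gamma_k$-stable. Applying \eqref{e:div} and pushing forward to $Z$ gives
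\[
[M]=[M_\infty]+d\,\psi_k\,[\overline{\Gamma_kM}],
\]
where $d\ge0$ and $M_\infty$ is an effective $\Gamma_k$-stable cycle. Its components are stable because $\Gamma_k$ is connected. Apply this step for $k=1,\dots,N$.
\end{proof}

\section{Positivity}

In this section we prove the general theorems. Until Section \ref{ss:proofs}, fix a $\Gamma$-stable subvariety $F\subset Z$, with normalization $F'$.

Let $A$ be a very ample line bundle on $S\backslash F'$, and let $\cL$ be its pullback to $F'$. After replacing $A$ by a power, we may assume that $\cL$ has a $\Gamma$-linearization \cite[Ch.~1, \S3]{MFK}. Two $S$-linearizations of $\cL$ differ by a character, and every character of $S$ extends to $\Gamma$. We may therefore assume that the linearization extends the natural action of $S$ on $\cL$.

\subsection{A degree bound}
Fix $k$, and write $u=u_k$ and $\psi=\psi_k$. For a nonzero section $f$ of $\cL^{e}$, where $e\ge0$, expand
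\begin{equation}\label{e:expand}
u(x)^{-1}f(u(x)z)=\sum_{i=0}^n f_i(z)\,x^i,\qquad f_n\ne0 .
\end{equation}
We call $n$ the \emph{degree} of $f$, and $f_n$ its \emph{leading coefficient}. The section $f_n$ is invariant under $u(\C)$. If $f$ has weight $\mu$, then $f_n$ has weight $\mu-n\psi$. If $f$ is $U_{k-1}$-invariant, then $f_n$ is $U_k$-invariant, because $U_{k-1}$ is normal.

\begin{lemma}\label{l:degree}
There are an integer $c$ and a linear function $\varphi$ on the characters of $S$, with
\[
\varphi(\psi)<1,
\]
such that every nonzero section of $\cL^e$ of $S$-weight $\mu$ has degree at most $ce+\varphi(\mu)$.
\end{lemma}

\begin{proof}
Let $z\in F'$. By Section \ref{ss:local}(c), we can choose $m$ and $\xi$ so that
\[
\xi(y)u(y^m)z=u(y^{m+\psi\cdot\xi})\,\xi(y)z
\]
has a limit $z_\infty\in F'$ as $y\to\infty$.

We claim that $m+\psi\cdot\xi>0$. Otherwise $\xi\ne0$, and $u(y^{m+\psi\cdot\xi})$ converges in $U$. Then $\xi(y)z$ converges in $F'$. Its limit is fixed by $\xi$, which is impossible because stabilizers in $S$ are finite. Thus the function $\varphi(\mu)=-(\mu\cdot\xi)/m$ satisfies $\varphi(\psi)<1$.

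Choose an $S$-invariant section $\sigma$ of $\cL$ that is nonzero at $z_\infty$. Then $q(x)=u(x)^{-1}\sigma(u(x)z)$ is a nonzero polynomial with values in $\cL_z$. Let $c$ be its degree. If $f$ is a section of $\cL^e$ of weight $\mu$, then $f/\sigma^e$ is a rational function of weight $\mu$ that is regular at $z_\infty$. Therefore
\[
(f/\sigma^e)\bigl(\xi(y)u(y^m)z\bigr)=y^{\mu\cdot\xi}\;\frac{\sum_i f_i(z)y^{mi}}{q(y^m)^e}
\]
is bounded as $y\to\infty$. If $f_n(z)\neq0$, this gives $n\le ce+\varphi(\mu)$.

The triple $(m,\xi,c)$ depends on $z$, but it lies in a countable set. Since $F'$ is not a countable union of proper closed subsets, one triple occurs on a Zariski dense set of points. For every $f$, this set contains a point where $f_n\neq0$. That triple has the required property.
\end{proof}

\subsection{A replacement for the Chevalley formula}

\begin{proposition}\label{p:chevalley}
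Let $\beta\in\Psi$.
\begin{enumerate}
\item Suppose that all roots are semiample, and let $p\in X_F$ be a $T$-fixed point. Then
\[
\beta\,[F]=\tau\,[F]+[D]\quad\text{in }A_*^H(Z),
\]
where $\tau$ is a nonnegative rational combination of weighted roots at $p$, and $D$ is a nonnegative rational combination of $\Gamma$-stable prime divisors of $F$.
\item Suppose that all roots are nef. Then $c_1(L_\beta)\cap[X_F]$ lies in the closed cone generated by the $[X_D]$, for $D$ a $\Gamma$-stable prime divisor of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $C$ be the rational cone generated by the weighted roots at $p$. Let $E_k$ be the rational cone generated by $C$ and the $H$-weights of the nonzero $U_k$-invariant regular functions on $F'$ that are $H$-eigenvectors. These functions are closed under multiplication. So every element of $E_k$ has the form $\tau+\mu/m$, where $\tau\in C$, $m\geq1$, and $\mu$ is the weight of one such function.

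We prove by induction that $\Psi\subset E_k$ for all $k$. Let $\gamma\in\Psi$, and choose $z\in F$ over $p$. By semiampleness, for some $m$ there is a function of $S$-weight $m\gamma$ that is nonzero at $z$. We may take it to be an $H$-eigenvector. Its $H$-weight is trivial on $H_z$, and so equals $m(\gamma-\overline\gamma(p))$. Hence $\gamma\in E_0$.

Suppose that $\Psi\subset E_{k-1}$, and write $\psi=\psi_k=\tau+\mu/m$, where $\mu$ is the weight of a $U_{k-1}$-invariant function $f$. Since $\tau$ vanishes on $S$, the $S$-weight of $f$ is $m\psi$. By Lemma \ref{l:degree}, its degree satisfies $n\le m\varphi(\psi)<m$. Its leading coefficient shows that
\begin{equation}\label{e:solve}
\Bigl(1-\frac nm\Bigr)\psi=\tau+\frac{\mu-n\psi}{m}\in E_k .
\end{equation}
Hence $\psi\in E_k$. Now let $f'$ be any nonzero $U_{k-1}$-invariant function, of weight $\mu'$ and degree $n'$. Then $\mu'=(\mu'-n'\psi)+n'\psi\in E_k$. Thus $E_{k-1}\subset E_k$, which completes the induction.

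For $k=N$ we obtain $\beta=\tau+\mu/m$, where $\mu$ is the weight of a regular $\Gamma$-eigenfunction on $F'$. Its divisor is effective and $\Gamma$-stable. Apply \eqref{e:div} and push forward along $F'\to F$.

(2) Consider the pairs $(e,\mu)$ such that $e\ge0$ and $\cL^e$ has a nonzero $U_k$-invariant section of $S$-weight $\mu$. They form a semigroup. Let $E_k$ now denote the closed real cone that it generates. We show by induction that $(0,\gamma)\in E_k$ for all $\gamma\in\Psi$. This holds for $k=0$, because $L_\gamma+\varepsilon A$ is ample for every rational $\varepsilon>0$.

Suppose that it holds for $k-1$, and put $\psi=\psi_k$. There are $U_{k-1}$-invariant sections, with pairs $(e_j,\mu_j)$ and degrees $n_j$, and numbers $t_j>0$, such that $t_j(e_j,\mu_j)\to(0,\psi)$. Lemma \ref{l:degree} gives
\[
0\le t_jn_j\le c\,t_je_j+\varphi(t_j\mu_j)\longrightarrow\varphi(\psi)<1 .
\]
After passing to a subsequence, $t_jn_j\to\nu<1$. The leading coefficients show that $(0,(1-\nu)\psi)\in E_k$, so $(0,\psi)\in E_k$. As in (1), it follows that $E_{k-1}\subset E_k$.

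Finally, the $U$-invariant sections with a given pair $(e,\mu)$ form a rational $H$-module. If this module is nonzero, it contains a $\Gamma$-eigenvector. The divisor of that eigenvector is $\Gamma$-stable and has class $e\,c_1(A)+c_1(L_\mu)$. Since $(0,\beta)\in E_N$, the result follows by pushing forward to $X$.
\end{proof}

\subsection{Proofs of the general theorems}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Lemma \ref{l:graham} to $M=\pi^{-1}(V)$. It remains to expand the classes $\beta_1\cdots\beta_j[F]$, where $\beta_i\in\Psi$ and $F$ is $\Gamma$-stable. Each $X_F$ is projective, so it contains a $T$-fixed point. Proposition \ref{p:chevalley}(1) then removes one factor $\beta_i$, replacing it by weighted roots and stable divisors with nonnegative coefficients. Induction on $j$ and the isomorphism of Section \ref{ss:chow} give the first assertion.

Every effective cycle on $X$ is rationally equivalent to an effective $T$-stable cycle \cite{Hi,FMSS}. The second assertion follows by forgetting the $T$-action, which sends all weighted roots to zero.
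\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nef}]
Assume (1). The roots remain nef on $S\backslash(Z\times Y)$, so it suffices to treat $Z$ itself. By Proposition \ref{p:chevalley}(2) and continuity, cap product with $c_1(L_\beta)$ preserves the closed cone generated by the $[X_F]$ with $F$ stable under $\Gamma$. By Lemma \ref{l:graham}, this cone contains the class of every $T$-stable subvariety. It therefore contains every effective class.

Assume (2). Since $U$ is nilpotent, every root is a sum of weights of $U/[U,U]$. So it suffices to consider such a weight $\beta$. There is an $H$-equivariant surjection from $U$ to the additive group $\C$ with weight $\beta$. This gives an action of $\Gamma$ on $Y=\bP^1$, in which $H$ scales $\bA^1$ by $\beta$ and $U$ acts transitively on $\bA^1$.

The divisor $Z\times\{0\}$ contains no $\Gamma$-stable subvariety. The $\Q$-line bundle that it defines on $S\backslash(Z\times\bP^1)$ therefore has nonnegative degree on every curve that is the image of a $\Gamma$-stable subvariety. By (2), this bundle is nef. Its restriction to $S\backslash(Z\times\{0\})=X$ is $L_\beta$, so $\beta$ is nef.
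\end{proof}

\begin{proof}[Proof of Corollary \ref{c:orbits}]
The first assertion is Theorem \ref{t:nef} with $Y$ a point. For the second, let $\Gamma$ act trivially on $V$. Since $Z$ has finitely many orbits, every $\Gamma$-stable subvariety of $Z\times V$ is a product $F\times V'$. So the class of the graph of $f$ is a limit of nonnegative combinations of classes $[X_F\times V']$. Cap with $a$ and push forward to $V$. The graph gives $f^*a\cap[V]$, and $[X_F\times V']$ gives the effective class $\bigl(\int_{X_F}a\bigr)[V']$. This proves the second assertion. If $b$ is also nef and $V\subset X$ is a subvariety, it follows that $\int_Vab\geq0$.
\end{proof}

\subsection{Other stability conditions}
For linear actions we can drop the assumption that $\Gamma$ preserves $Z$. Let $\widehat Z$ be a closed $\Gamma$-stable subvariety of a finite-dimensional $\Gamma$-module, on which some cocharacter $\chi$ of $S$ has only positive weights. For a character $\theta$, let $\widehat Z^{ss}(\theta)$ be the set of points at which some function of $S$-weight $m\theta$, with $m>0$, is nonzero.

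\begin{theorem}\label{t:git}
Suppose that $Z=\widehat Z^{ss}(\theta)$ is nonempty and consists of stable points, and that $Z\subset\widehat Z^{ss}(\beta)$ for every $\beta\in\Psi$. Then the conclusions of Theorem \ref{t:main} hold for $X=S\backslash Z$. Here $F$ runs over $\Gamma$-stable subvarieties of $\widehat Z$ that meet $Z$, and $X_F=S\backslash(F\cap Z)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:graham}, whose proof makes no use of $S$, to the closure of $\pi^{-1}(V)$ in $\widehat Z$. Then repeat the proof of Proposition \ref{p:chevalley}(1), using regular functions on $F\subset\widehat Z$, and restrict all identities to $Z$.

Only the inequality $n<m$ in \eqref{e:solve} needs a new argument. If $f$ is constant, then $n=0$. Otherwise its $\chi$-weight $m\,\psi\cdot\chi$ is positive, and $f(0)=0$. Since $\Gamma$ fixes $0\in F$, we also have $f_n(0)=0$. So $f_n$ is not constant, and its $\chi$-weight $(m-n)\,\psi\cdot\chi$ is positive. Hence $n<m$.
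\end{proof}

\section{Weighted Schubert calculus}

In this section $Z=G/Q$. We translate nefness of a root into a dominance condition, and then prove Theorem \ref{t:flag}.

\subsection{Weighted roots}
Let $\mathbb M$ be the space of rational characters of $P/Q$. The fiber of $Z\to G/P$ over $wP$ is a closed $P/Q$-torsor. Its quotient by $S$ is both affine and projective, so it is a point $p_w$. As stabilizers are finite, $\lambda\mapsto w\lambda|_S$ is an isomorphism from $\mathbb M$ to the rational characters of $S$. In particular \cite[Prop.~2.7 and Cor.~2.11]{GL} apply. They show that the $\delta_w$ form a basis of $H_H^*(Z)\cong H_T^*(X)$, and that $\delta_w$ is a positive multiple of the Poincar\'e dual of $X_w$.

For a rational character $\beta$ of $H$, let $\lambda_w(\beta)\in\mathbb M$ be the unique element such that $w\lambda_w(\beta)$ agrees with $\beta$ on $S$. Then
\begin{equation}\label{e:weighted}
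\ob(w)=\beta-w\lambda_w(\beta).
\end{equation}

\begin{lemma}\label{l:dominant}
The following are equivalent: $\beta$ is nef; $\lambda_w(\beta)$ is dominant for every $w$; $\beta$ is semiample. If $\beta$ is ample, then $\lambda_w(\beta)\cdot\gamma^\vee>0$ for every root $\gamma$ of the unipotent radical of $P$.
\end{lemma}

\begin{proof}
After scaling $\beta$, we may assume that each $\lambda=\lambda_w(\beta)$ is a character of $P/Q$. Let $U_P^-$ be the unipotent radical of the opposite parabolic. On the open set $wU_P^-P/Q$, the function $f_w(wupQ)=\lambda(p)$ is invertible and has weight $w\lambda$. So it is a rational section of $L_\beta$.

Consider the $H$-stable curve in $G/P$ from $wP$ to $wr_\gamma P$. On its preimage in $Z$, the divisor of $f_w$ is $\lambda\cdot\gamma^\vee$ times the fiber over $wr_\gamma P$. Hence the degree of $L_\beta$ on the corresponding curve in $X$ is a positive multiple of $\lambda\cdot\gamma^\vee$. This proves that nefness implies dominance, and also proves the last assertion.

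If $\lambda$ is dominant, then $f_w$ is a matrix coefficient of the representation of highest weight $\lambda$, so it is regular on $Z$. The sets $wU_P^-P/Q$ cover $Z$, so dominance for all $w$ implies semiampleness. Finally, semiample bundles are nef.
\end{proof}

\subsection{Structure constants}
Chevalley's formula for the divisor of $f_w$ on $Z_w$, together with \eqref{e:div} and \eqref{e:weighted}, gives
\begin{equation}\label{e:recursion}
\beta\,\delta_w=\ob(w)\,\delta_w+\sum_{wr_\gamma\lessdot w}\bigl(\lambda_w(\beta)\cdot\gamma^\vee\bigr)\,\delta_{wr_\gamma}.
\end{equation}
The sum is over the positive roots $\gamma$ such that $w$ covers $wr_\gamma$ in $W^P$. In rank one, this is the identity used in \cite[\S4]{GL}.

\begin{proof}[Proof of Theorem \ref{t:flag}]
By Lemma \ref{l:dominant}, every negative root is semiample.

(1) The $B^-$-stable subvarieties of $Z$ are the $Z^w$. By Theorem \ref{t:main} for $\Gamma=B^-$, the $X^w$ generate the effective cones. If $\ell(u)=\ell(w)$, then $Z_u\cap Z^w$ is empty for $u\ne w$, and is a single $S$-orbit, with transverse intersection, for $u=w$. So the $\delta_w$ are dual to the $[X^w]$ up to positive scalars, and they generate the nef cones.

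(2) Pulling back from $G/P$, we have $\delta_u\delta_v=\sum_xb_{uv}^x\delta_x$. Each $b_{uv}^x$ is a nonnegative combination of products of distinct negative roots \cite{Gr}, \cite[Cor.~19.4.7]{AF}. It vanishes unless $x\le u$ and $x\le v$, and it is nonzero if $x$ is maximal with this property \cite[Lemma 4.8]{GL}.

Expand each term $\beta_1\cdots\beta_k\delta_x$ by applying \eqref{e:recursion} once for each factor. Each step either replaces a root by its weighted root at the current index, or lowers the index. By Lemma \ref{l:dominant}, all scalars that occur are nonnegative. This proves the first statement.

For the second, put $\lambda=\lambda_x(\beta)$. The linear map $\mu\mapsto\overline\mu(w_0)$ is the identity on $\T^*$ and vanishes on $w_0\mathbb M$. Applying it to \eqref{e:weighted} gives
\[
\ob(x)=\ob(w_0)+\overline{(w_0\lambda-x\lambda)}(w_0).
\]
Since $\lambda$ is dominant, $w_0\lambda-x\lambda$ is a nonnegative combination of negative simple roots.

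(3) The condition is necessary by the proof of (2). Conversely, choose $x\ge w$ maximal among the common lower bounds of $u$ and $v$. Then $b_{uv}^x$ contains, with positive coefficient, a product of $\ell(x)-\ell(w)$ negative roots. In the expansion of this term, follow a saturated chain from $x$ down to $w$. By the last assertion of Lemma \ref{l:dominant}, every step has a positive coefficient. All other contributions are nonnegative, so $c_{uv}^w>0$.
\end{proof}

\section{Examples}

\subsection{Weighted varieties of any rank}
We first show how to produce quotients that satisfy our hypotheses. Let $V_0,\dots,V_r$ be finite-dimensional $\Gamma$-modules, and let $Y\subset\bP(V_0)\times\dots\times\bP(V_r)$ be a $\Gamma$-stable subvariety. Let $Z$ be its preimage in $\bP(V_0)\times\prod_{i\ge1}(V_i\setminus0)$. Let $S$ be the torus generated by cocharacters $\chi_1,\dots,\chi_r$ of $H$, and put $\chi=\chi_1+\dots+\chi_r$.

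\begin{proposition}\label{p:exist}
Suppose that for each $i\ge1$, every weight $\mu$ of $V_i$ satisfies
\begin{equation}\label{e:M}
\mu\cdot\chi>0,\qquad\mu\cdot\chi_j\le0\quad\text{for }j\ne i.
\end{equation}
Then $\dim S=r$, and $S$ acts properly on $Z$ with projective quotient. Every character $\beta$ with $\beta\cdot\chi_j\ge0$ for all $j$ is semiample.
\end{proposition}

\begin{proof}
Write $a_\mu$ for the row vector $(\mu\cdot\chi_j)_j$. Choose a weight $\mu_i$ of each $V_i$, for $i\geq1$. By \eqref{e:M}, the matrix with rows $a_{\mu_i}$ has the form $D(I-R)$, where $D$ is positive diagonal and $R$ is nonnegative with row sums less than $1$. Its inverse $(I+R+R^2+\cdots)D^{-1}$ is nonnegative, with positive diagonal. So $\dim S=r$. Moreover, every nonnegative vector is a nonnegative combination of the $a_{\mu_i}$, and every positive vector is a strictly positive combination.

Let $\theta=(n,\dots,n)$, where $n$ exceeds every entry of $a_\nu$ for every weight $\nu$ of $V_0$. Linearize the action of $(\C^\times)^r$ on $\bP(V_0)\times\prod_{i\ge1}V_i$ by $\mathcal O(1)$ twisted by $\theta$. A point $([v_0],v_1,\dots,v_r)$ is semistable exactly when $\theta$ lies in
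\[
\operatorname{conv}\{a_\nu\}+\operatorname{cone}\{a_\mu\},
\]
where $\nu$ runs over the weights occurring in $v_0$, and $\mu$ over those occurring in $v_1,\dots,v_r$. It is stable exactly when $\theta$ lies in the interior.

If $v_i=0$, all these $a_\mu$ have nonpositive $i$-th entry, so the point is not semistable. If no $v_i$ is zero, the first paragraph shows that the point is stable. Thus $Z$ is closed in the stable locus, which equals the semistable locus. The quotient is projective because $\chi$ has only positive weights on $\prod_{i\ge1} V_i$.

Finally, suppose that $a_\beta\geq0$, and let $z\in Z$. Choose linear forms $\ell_i$ on $V_i$, of weights $\mu_i$, that are nonzero at $z$. Write $a_\beta=\sum c_ia_{\mu_i}$ with $c_i\ge0$. For $m$ sufficiently divisible, $\prod\ell_i^{mc_i}$ has $S$-weight $m\beta$ and is nonzero at $z$.
\end{proof}

\begin{example}[Weighted spherical varieties]
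Suppose that the $V_i$ are modules for a connected reductive group $G'$, and that $Y$ is a spherical $G'$-variety. Let $G=G'\times(\C^\times)^r$, where the $i$-th extra factor scales $V_i$, and let $\Gamma=B^-$. Choose any $r$ antidominant cocharacters of $G'$, and add to the $j$-th a central cocharacter $(n_{1j},\dots,n_{rj})$. Condition \eqref{e:M} holds if we first take the off-diagonal $n_{ij}$ sufficiently negative, and then take the $n_{ii}$ sufficiently large. The roots of $\Gamma$ are then semiample, and $\Gamma$ has finitely many orbits on $Z$. So Theorem \ref{t:main} and Corollary \ref{c:orbits} apply. For $Y=G'/P'$ and $r=1$, this is the construction of \cite{CR}.
\end{example}

\begin{example}[A flag variety of rank two]
Let $G=GL_3\times\C^\times$, and let $Z$ be the hypersurface $x_1y_1+x_2y_2+x_3y_3=0$ in $(\C^3\setminus0)^2$. For $n\ge3$, let $S=(\C^\times)^2$ act with the following weights.
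\[
\begin{array}{ccc|ccc}
x_1&x_2&x_3&y_1&y_2&y_3\\ \hline
n-1&n&n&0&-1&-1\\
-1&-1&0&n&n&n-1
\end{array}
\]
Condition \eqref{e:M} holds, and the negative simple roots have weights $(1,0)$ and $(0,1)$. They are not proportional, as they would be in rank one. Let $\sigma_1,\sigma_2,\sigma_{21},\sigma_{12}$ be the ordinary classes of the Schubert varieties $\{x_3=0\}$, $\{y_1=0\}$, $\{x_2=x_3=0\}$ and $\{y_1=y_2=0\}$. The divisor $\{x_2=0\}$ has class $\sigma_1-\frac1n\sigma_2$. Hence
\[
\sigma_1\sigma_2=\sigma_{21}+\sigma_{12},\qquad \sigma_1^2=\Bigl(1+\frac1n\Bigr)\sigma_{21}+\frac1n\,\sigma_{12}.
\]
\end{example}

\subsection{Limits of positivity}
Graham and Larson show that $c_{uv}^w$ need not be a nonnegative polynomial in the weighted negative roots at $w$. In their example the failure requires sufficiently unequal weights. For full flag varieties it can occur for every regular choice of weights.

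\begin{example}
Let $X$ have rank one, with $P=B$, regular dominant weight $\lambda$, and regular antidominant cocharacter $\chi$. Suppose that $\alpha_1,\alpha_2,\alpha_3$ are mutually orthogonal simple roots. Put $\beta_i=w_0\alpha_i$, $u=w_0r_{\alpha_1}r_{\alpha_2}$ and $w=ur_{\alpha_3}$. Restriction to the opposite Schubert variety $(\bP^1)^3$ indexed by $w$ gives $b_{uu}^u=\beta_1\beta_2$ and $b_{uu}^w=0$. Let
\[
\kappa_i=\frac{(\beta_i\cdot\chi)(\lambda\cdot\alpha_3^\vee)}{u\lambda\cdot\chi}>0.
\]
Then \eqref{e:recursion} and \eqref{e:weighted} give
\[
c_{uu}^w=\kappa_2\ob_1(u)+\kappa_1\ob_2(w)=\kappa_2\ob_1(w)+\kappa_1\ob_2(w)-\kappa_1\kappa_2\ob_3(w).
\]
The weighted simple roots at $w$ are linearly independent, because $\lambda$ is not in the span of the roots \cite[Prop.~3.1]{GL}. So the negative term cannot be removed.
\end{example}

\begin{example}\label{e:K}
On the weighted projective stack $\bP(2,2,2,2,3)$, let $h=c_1(\mathcal O(1))$. Let $O_k$ be the Chern character of the structure sheaf of the $k$-dimensional Schubert substack. Put $z=1-e^{-2h}$. Then $O_3=1-(1-z)^{3/2}$ and $O_{3-j}=z^jO_3$, so
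\[
O_3^2=\tfrac32\,O_2-\tfrac38\,O_1-\tfrac1{16}\,O_0 .
\]
The signs do not alternate, although all negative roots are semiample.
\end{example}

\end{document}
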